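\documentclass{article}

\title{On polytopes almost simple in edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath} \usepackage{amsfonts} \usepackage{amssymb}
\def\R{\mathbb{R}} \def\Prob{{\sf P}} \def\Box{\square}
\def\leq{\leqslant} \def\geq{\geqslant} \def\phi{\varphi}
\def\eps{\varepsilon} \def\proof{{\sc Proof. }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

{\small We study convex $d$-polytopes in which every edge lies in at most
$\eps d^2$ two-dimensional faces. If $\eps$ is small enough in terms of $k$,
then such a polytope has a simple face of dimension $k$. This proves Kalai's
cube--simplex conjecture for these polytopes.}

\section*{Introduction}

All polytopes below are convex, and a {\em $d$-polytope} is a polytope of
dimension $d$. The words ``simplex'' and ``cube'' refer to combinatorial
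types.

The {\em degree} of an $s$-face is the number of $(s+1)$-faces containing it.
In a $d$-polytope every vertex has degree at least $d$, and every edge has
degree at least $d-1$. The polytope is {\em simple} if all vertices have
degree $d$. It is {\em simple in edges} if all edges have degree $d-1$.

A simple polytope of high dimension cannot have only complicated faces.
Nikulin \cite{Nik} showed that, for fixed $i<n$ and growing $d$, an average
$n$-face has asymptotically no more $i$-faces than the $n$-cube. Khovanskii
\cite{Kh} proved the same for polytopes simple in edges. These estimates are
the combinatorial reason why hyperbolic reflection groups of finite covolume
exist only in bounded dimension. Timorin \cite{Tim} returned to Khovanskii's
estimate in a paper that carries two parts of the theory of simple polytopes
over to nonsimple ones. One part is the Hard Lefschetz theorem, which Karu
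\cite{Karu} has since proved for all polytopes. The other is the existence of
small faces, and it is our subject.

The central problem here is the {\em cube--simplex conjecture} of Kalai
\cite{Kal}: for all $\ell$ and $k$, every polytope of sufficiently high
dimension has a face that is an $\ell$-simplex or a $k$-cube. The closest
earlier results are the following.
\begin{itemize}
\item Every polytope of dimension at least $5$ has a triangular or a
quadrilateral face \cite{Kal}. This is the case $\ell=k=2$.
\item Every polytope of dimension at least $15$ has a $3$-face with at most
$13$ facets \cite{DFGLZ}; see also \cite{MKK}.
\item The conjecture holds for simple polytopes. Kalai \cite{Kal} derived the
case $\ell=2$ from Nikulin's estimate and a theorem of Blind and Blind
\cite{BB}. The case of arbitrary $\ell$ is a recent result of De Loera, Fang,
Guo, Lu and Zheng \cite{DFGLZ}.
\end{itemize}
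Cubes and simplices are simple. So, by the last result, the conjecture says
exactly that a polytope of high dimension has a simple face of high dimension.

We will prove this under one numerical assumption. For every $k$ there is
$\eps>0$ with the following property: if $d\geq 2$ and every edge of a
$d$-polytope has degree at most
$$\eps d^2,$$
then the polytope has a simple $k$-face (theorem \ref{main}). Thus the degree
$d-1$ in the definition of a polytope simple in edges can be replaced by any
function $o(d^2)$, and the cube--simplex conjecture holds in this range
(theorem \ref{cs}). Nothing is assumed about the vertices, and nonsimple faces
may have arbitrarily large dimension. It is even enough to bound a suitable
average of the degrees of edges.

The proof uses a random complete flag of faces. We will see that the links
along such a flag are almost always simplices as long as the degrees are
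$o(d^2)$. An analog of Morse theory for flags then shows that almost all
$k$-faces, counted with natural weights, are simple in edges. If the degrees
of vertices are $o(d^2)$ as well, then almost all $k$-faces are simple, and in
this statement $o(d^2)$ cannot be replaced by $O(d^2)$. Finally, we use
Khovanskii's estimate to find a simple face inside a face simple in edges.

We do not prove the conjecture for all polytopes. What remains is the case in
which every face of large dimension has edges of quadratic degree. We also
make no attempt to obtain a good value of $\eps$.

\section{Random flags}

In this section, we estimate how often a random flag passes through a link
that is not a simplex.

Let $\Delta$ be a $d$-polytope. If $G$ is a proper face of a face $F$, then
the faces between $G$ and $F$ form the face lattice of a polytope $F/G$ of
dimension $\dim F-\dim G-1$, the {\em link} of $G$ in $F$. We say that $G$ is
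{\em simple in $F$} if $F/G$ is a simplex. In this case the faces between $G$
and $F$ correspond to arbitrary sets of $(\dim G+1)$-faces between $G$ and
$F$. We say that such a set {\em spans} the corresponding face. A polytope is
simple (simple in edges) if and only if all its vertices (edges) are simple in
it.

The following remark will be used several times.

\begin{lemma}
\label{pyr}
Suppose that all edges issuing from a vertex $v$ of a polytope end on a face
that does not contain $v$. Then the polytope is a pyramid with apex $v$.
\end{lemma}

\proof The polytope lies in its tangent cone at $v$ and in a half-space whose
boundary cuts out the given face. The intersection of these two sets is the
convex hull of $v$ and the ends of the edges. $\Box$

A {\em flag} of $\Delta$ is a chain of faces
$F_0\subset F_1\subset\cdots\subset F_d=\Delta$ with $\dim F_i=i$. Put
$F_{-1}=\varnothing$. For $0\leq i<d$ there are exactly two $i$-faces between
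$F_{i-1}$ and $F_{i+1}$, and their intersection is $F_{i-1}$. The {\em flip at
$i$} replaces $F_i$ by the other one. All probabilities below refer to the
uniform distribution on flags. Flips are involutions, so they preserve this
distribution. Note also that if $F_i$ and $F_j$ are fixed, then the part of
the flag between them is uniformly distributed and is independent of the rest.

For faces $G\subseteq F$, denote by $\Phi(G,F)$ the number of maximal chains
of faces from $G$ to $F$. The next lemma is a special case of the monotonicity
theorem of Billera and Ehrenborg \cite{BE}. We include a direct proof.

\begin{lemma}
\label{chains}
Let $G\subset G'$ be faces of $\Delta$ with $\dim G'=\dim G+1$, and let
$m=d-\dim G$. Then $\Phi(G,\Delta)\geq m\,\Phi(G',\Delta)$. In particular,
$\Phi(G,\Delta)\geq m!$.
\end{lemma}

\proof For a maximal chain $G=G_0\subset\cdots\subset G_m=\Delta$, let $t$ be
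the least index such that $G'\subseteq G_t$. There are $\Phi(G',\Delta)$
chains with $t=1$. If $t<m$, then flip $G_t$. The new face meets $G_t$ in
$G_{t-1}$, so it does not contain $G'$. Hence the flip maps the chains with a
given value of $t$ injectively to the chains with the value $t+1$. Therefore
each of the $m$ values is taken at least $\Phi(G',\Delta)$ times. $\Box$

For $0\leq j\leq d-3$ the link $F_{j+3}/F_j$ is a polygon. Denote by
$\beta_j$ the probability that it is not a triangle. Denote by $D_s$ the
expected degree of $F_s$. Of course, $D_s$ lies between $d-s$ and the maximal
degree of an $s$-face.

\begin{proposition}
\label{polygons}
For $0\leq s\leq j\leq d-3$, we have
$$\beta_j\leq\frac{2\bigl(D_s-(d-s)\bigr)}{(d-j-1)(d-j-2)}.$$
\end{proposition}

\proof Fix $F_j=G$ and $F_{j+1}=G'$. The polytope $\Delta/G$ has $\deg G$
vertices. One of them is $G'$, and it has $\deg G'\geq d-j-1$ neighbors. In
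particular,
$$\deg G'\leq\deg G-1.\eqno{(1)}$$
A nontriangular $2$-face of $\Delta/G$ passing through $G'$ has a vertex that
is different from $G'$ and not adjacent to it. This vertex determines the
$2$-face, which is the smallest face containing both vertices. So there are at
most $\deg G-(d-j)$ faces $H\supset G'$ of dimension $j+3$ such that $H/G$ is
not a triangle.

The conditional probability of the event $F_{j+3}=H$ equals
$2\Phi(H,\Delta)/\Phi(G',\Delta)$. Applying lemma \ref{chains} twice, we see
that it is at most $2/((d-j-1)(d-j-2))$. Averaging over $G$ and $G'$ proves
the statement for $s=j$. It remains to note that $D_j-(d-j)\leq D_s-(d-s)$ by
(1). $\Box$

\paragraph{From triangles to simplices.} Links of higher dimension are
controlled by the polygons.

\begin{lemma}
\label{twofacets}
Let $Q$ be a polytope of dimension at least $2$ with two adjacent facets $A$
and $B$ that are simplices. Suppose that $Q/G$ is a triangle for every facet
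$G$ of $A\cap B$. Then $Q$ is a simplex.
\end{lemma}

\proof Let $b$ be the vertex of $B$ outside $A$. The facets of $A$ other than
$A\cap B$ correspond to the facets $G$ of $A\cap B$ (if $A\cap B$ is a point,
then $G=\varnothing$). Therefore a facet of $Q$ adjacent to $A$ is either $B$
or the third facet $C$ containing one of the faces $G$. In the latter case
$C\cap B$ is a facet of $B$ different from $A\cap B$, so it contains $b$. Thus
all facets adjacent to $A$ pass through $b$. It follows that every facet of
the simplex ${\rm conv}(A\cup\{b\})\subseteq Q$ lies in a supporting
hyperplane of $Q$. Hence $Q$ equals this simplex. $\Box$

\begin{proposition}
\label{simplices}
Let $s\geq 0$ and $s+2\leq k\leq d$. Suppose that $\beta_j\leq\beta$ for
$s\leq j\leq k-3$, where $\beta\geq 0$. Then the probability that $F_s$ is not
simple in $F_k$ is at most $2^{k-s-1}\beta$.
\end{proposition}

\proof Denote this probability by $b_k$. Clearly $b_{s+2}=0$. Let $k\geq s+3$,
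and let $F'_{k-1}$ be the face obtained by the flip at $k-1$. Apply lemma
\ref{twofacets} to $Q=F_k/F_s$. If $Q$ is not a simplex, then one of the
following happens:
\begin{itemize}
\item $F_s$ is not simple in $F_{k-1}$, or it is not simple in $F'_{k-1}$;
\item $F_s$ is simple in $F_{k-2}$, and $F_k/G$ is not a triangle for one of
the $k-s-2$ facets $G$ of $F_{k-2}$ containing $F_s$.
\end{itemize}
The first event has probability at most $2b_{k-1}$. For fixed $F_s$, $F_{k-2}$
and $F_k$, the face $F_{k-3}$ is uniformly distributed among the facets $G$.
So the second event has probability at most $(k-s-2)\beta_{k-3}$. Thus
$b_k\leq 2b_{k-1}+(k-s-2)\beta$, and by induction
$b_k\leq\bigl(2^{k-s-1}-(k-s)\bigr)\beta$. $\Box$

\section{Faces simple in edges}

Proposition \ref{simplices} says that a typical edge of a typical $k$-face is
simple. This does not yet give a $k$-face {\em all} of whose edges are simple,
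since the $k$-faces might be huge. To control their size we count faces by
their highest and lowest vertices, as in \cite{Kh}. The vertices of $\Delta$
can be arbitrarily complicated, so the count will be made on edges.

\paragraph{Good edges.} Let $Q$ be a polytope of dimension at least $2$. Call
an affine function $\lambda$ on $Q$ {\em generic} if it is nonzero at the
vertices and nonconstant on the edges. An edge $xy$ of $Q$ is {\em good at
$x$} if $\lambda(y)/\lambda(x)>1$.

\begin{lemma}
\label{good}
Let $\lambda$ be generic. The edge of a random flag of $Q$ is good at the
vertex of this flag with probability at least $1/6$. If all edges of a face
$G$ issuing from a vertex $x\in G$ are good at $x$, then $\lambda$ has
constant sign on $G$, and $x$ is the only point of $G$ where $|\lambda|$ is
minimal.
\end{lemma}

\proof Fix the $2$-face of the flag, and let it have $p\geq 3$ sides. The
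function $\lambda$ changes sign on at most two of them. Every other side is
good at exactly one of its ends. So the conditional probability is at least
$(p-2)/2p\geq 1/6$.

For the second statement we may assume that $\lambda(x)>0$. Then $\lambda$
increases along all edges of $G$ issuing from $x$. Hence $x$ is the only
minimum point of $\lambda$ on $G$. $\Box$

The following consequence will be needed in the next section. It is a weak
form of Khovanskii's theorem on hyperplane sections \cite{Kh}.

\begin{lemma}
\label{side}
Let $Q$ be a simple polytope of dimension $6k$, and let $\lambda$ be any
affine function. Then $Q$ has a $k$-face on which $\lambda\geq 0$ or a
$k$-face on which $\lambda\leq 0$.
\end{lemma}

\proof Perturb $\lambda$ to a generic function, keeping its signs at those
vertices where it is nonzero. Since $Q$ is simple, all pairs formed by a
vertex and an edge containing it belong to the same number of flags. By lemma
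\ref{good}, at least $k$ of the $6k$ edges at some vertex are good at this
vertex. The perturbed function has constant sign on the face spanned by $k$
such edges. $\Box$

\paragraph{Counting faces.} Define the {\em weight} of a face $F$ of $\Delta$
as $\Phi(F,\Delta)$. If $\Delta$ is simple in edges, then all faces of a given
positive dimension have the same weight.

\begin{theorem}
\label{morse}
Let $s\in\{0,1\}$, $k\geq 3$ and $d\geq 12k$. Suppose that
$$\beta_j\leq\beta\leq 2^{-12k}\quad\mbox{for}\quad s\leq j\leq 12k-3.$$
Let $W$ be the total weight of the $k$-faces of $\Delta$, and let $W'$ be the
total weight of those $k$-faces $F$ that have an $s$-face nonsimple in $F$.
Then $W'\leq 2^{7k}\beta\,W$. In particular, $\Delta$ has a simple $k$-face if
$s=0$, and a $k$-face simple in edges if $s=1$.
\end{theorem}

\proof For each vertex $v$, realize the link $\Delta/v$ as the section $Q_v$
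of $\Delta$ by a hyperplane separating $v$ from the other vertices. Choose a
linear function $l$ that is nonconstant on all edges of $\Delta$ and of the
polytopes $Q_v$. Then $l-l(v)$ is a generic function on $Q_v$. An edge
$e\ni v$ of $\Delta$ is a vertex of $Q_v$, and a $2$-face $\phi\supset e$ is
an edge of $Q_v$. We say that $\phi$ is good for the pair $(v,e)$ if this edge
is good at this vertex. By lemma \ref{good}, the face $F_2$ is good for
$(F_0,F_1)$ with probability at least $1/6$.

Call a pair $(v,e)$ {\em critical} for a $k$-face $F\supset e$ if all
$2$-faces between $e$ and $F$ are good for $(v,e)$. Then, by lemma \ref{good},
the function $l-l(v)$ has constant sign on $F\cap Q_v$. So $v$ is the highest
or the lowest vertex of $F$ with respect to $l$. By the same lemma, $e$ is
determined by $v$ and $F$. Thus every $k$-face has at most two critical pairs.

Let $E$ be the event that $F_1$ is simple in $F_k$ and $(F_0,F_1)$ is critical
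for $F_k$. Denote by $\Phi$ the number of all flags. What we have just proved
gives
$$\Prob(E)\,\Phi\leq 2(k-1)!\,W.\eqno{(2)}$$

Now we bound $\Prob(E)$ from below. Put $K=12k-11$, and let $A$ be the event
that $F_1$ is simple in $F_K$. By proposition \ref{simplices}, it fails with
probability at most $2^{K-2}\beta<1/24$. If $A$ holds, then there are exactly
$K-1=12(k-1)$ two-dimensional faces between $F_1$ and $F_K$. Let $g$ of them
be good for $(F_0,F_1)$. For fixed $F_0$, $F_1$ and $F_K$, the face $F_2$ is
good with probability $g/(K-1)$, which is less than $1/12$ if $g<k-1$.
Therefore
$$\Prob(A\mbox{ and }g\geq k-1)\geq\frac16-\frac1{12}-\frac1{24}=\frac1{24}.$$
For the same fixed faces, $F_k$ is spanned by a uniformly distributed set of
$k-1$ of these $2$-faces. If all of them are good, then $E$ holds. Hence
$$\Prob(E)\geq\frac1{24}\binom{12(k-1)}{k-1}^{-1}\geq
\frac1{24\cdot 33^{k-1}}.\eqno{(3)}$$

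Finally, let $G$ be an $s$-face that is not simple in a $k$-face $F$. By lemma
\ref{chains} applied to $F$, the number of flags of $F$ passing through $G$ is
at least $k!$ for $s=0$ and at least $2(k-1)!$ for $s=1$. So proposition
\ref{simplices} gives
$$2(k-1)!\,W'\leq 2^{k-1}\beta\,\Phi.$$
Together with (2) and (3) this yields
$W'\leq 24\cdot 66^{k-1}\beta\,W\leq 2^{7k}\beta\,W<W$. $\Box$

\begin{theorem}
\label{almostall}
Let $s\in\{0,1\}$, $k\geq 3$ and $d\geq 2$. Suppose that $D_s\leq\eps d^2$,
where $\eps\leq 2^{-12k-3}$. Then $d>k$ and, in the notation of theorem
\ref{morse},
$$W'\leq 2^{7k+3}\eps\,W<W.$$
\end{theorem}

\proof Since $D_s\geq d-1\geq d/2$, we have $d\geq 1/(2\eps)\geq 24k$. For
$s\leq j\leq 12k-3$ both factors in the denominator of proposition
\ref{polygons} are at least $d/2$, so $\beta_j\leq 8\eps$. Now apply theorem
\ref{morse} with $\beta=8\eps$. $\Box$

The quadratic scale is the right one here. Fix $0<c<1/2$, put $m=[cd]$, and
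consider the hypersimplex
$$\{x\in[0,1]^{d+1}\ |\ x_1+\cdots+x_{d+1}=m\}.$$
It is simple in edges, and its vertices have degree $m(d+1-m)\leq cd^2$. For
$i=1,2,3$, it has $\binom{d+1}{4}\binom{d-3}{m-i}$ three-dimensional faces on
which four coordinates vary and have sum $i$. These faces are tetrahedra for
$i=1,3$ and octahedra for $i=2$. So for $s=0$ and $k=3$ the ratio $W'/W$ tends
to $c(1-c)/(1-c+c^2)$ as $d\to\infty$. Thus in this case the bound of theorem
\ref{almostall} is sharp up to a constant factor.

\section{Simple faces of polytopes simple in edges}

As the hypersimplex shows, a positive proportion of the faces of a polytope
simple in edges can be nonsimple. In this section, we show that simple faces
nevertheless exist.

\begin{theorem}
\label{sie}
For every $k$ there is a number $d(k)$ such that every polytope simple in
edges of dimension at least $d(k)$ has a simple $k$-face.
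\end{theorem}

We will use the following estimate of Khovanskii \cite{Kh}; see also
\cite{Tim}.

\begin{theorem}
\label{Kh}
Let $\Delta$ be a $d$-polytope simple in edges, and let $1\leq i<n\leq d/2$.
Then the average number of $i$-faces of an $n$-face of $\Delta$ is at most
$$\binom{d-i}{d-n}\,
\frac{\binom{[d/2]}{i}+\binom{[(d+1)/2]}{i}}
{\binom{[d/2]}{n}+\binom{[(d+1)/2]}{n}}.$$
\end{theorem}

For fixed $i$ and $n$ this bound tends to $2^{n-i}\binom ni$ as $d\to\infty$.
So the average is bounded, and an average $n$-face has at most $2n+o(1)$
facets. We will compare this with a lower bound on the number of facets. For
simple polytopes such a comparison was made in \cite{Kal} and \cite{DFGLZ}.

Fix $k\geq 3$. Until the end of this section, $\Delta$ is a $d$-polytope
simple in edges that has {\em no simple $k$-face}. We have to show that $d$ is
bounded. All faces of $\Delta$ are simple in edges, so the links of their
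vertices are simple polytopes. The base of a pyramid is the link of its apex.
Hence no face of $\Delta$ of dimension greater than $k$ is a pyramid.

\paragraph{Labels.} Let $F$ be a face with $\dim F\geq 2$. A facet of $F$
contains an edge, so it is simple in $\Delta$. Hence it is cut out by a unique
facet of $\Delta$, and we identify the two. If $\phi$ is a $2$-face and $e'$
is one of its sides, denote by $\Gamma(e',\phi)$ the facet of $\Delta$ that
meets $\phi$ in $e'$. Since $e'$ is simple in $\Delta$, the facet
$\Gamma(e',\phi)$ cuts out a facet of every face containing $\phi$.

Fix an edge $e=vw$, and let $\phi\supset e$ be a $2$-face. Leave $e$ through
$v$ and walk along the boundary of $\phi$. Let $e'$ and $e''$ be the first two
sides on the way. Put
$$a_v(\phi)=\Gamma(e',\phi),\qquad b_v(\phi)=\Gamma(e'',\phi).$$
The facet $a_v(\phi)$ contains $v$ but not $w$, and $b_v(\phi)$ does not
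contain $v$. Define $a_w(\phi)$ and $b_w(\phi)$ by walking through $w$. These
four facets are the {\em labels} of $\phi$ at $e$. Some of them may coincide,
and none of them contains $e$.

\begin{lemma}
\label{equal}
Let $F$ be the face spanned by $r\geq 1$ two-dimensional faces containing $e$.
If they have the same label $a_v$, then $v$ is simple in $F$. If they also
have the same label $b_v$, then $r<k$.
\end{lemma}

\proof The polytope $F/v$ has dimension $r$. Exactly $r$ edges issue from its
vertex $e$, and they all end on the facet given by the common label $a=a_v$.
By lemma \ref{pyr}, $F/v$ is a simplex. Hence $v$ is a simple vertex of the
$r$-face $F\cap a$. The edges of this face at $v$ are the sides $e'$ of our
$2$-faces, and each of them ends on the corresponding label $b_v$. If these
labels coincide, then $F\cap a$ is a simplex, again by lemma \ref{pyr}. A
simplex is simple, so $r<k$. $\Box$

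Let $e\subset\phi\subseteq F$. A label of $\phi$ at $e$ is {\em private in
$F$} if it is not a label at $e$ of any other $2$-face between $e$ and $F$.
Call $F$ {\em regular} if, for every edge $e$ of $F$, every end $v$ of $e$ and
every $2$-face $\phi$ between $e$ and $F$, at least one of the labels
$a_v(\phi)$ and $b_v(\phi)$ is private in $F$.

\begin{lemma}
\label{regular}
For fixed $n\geq 3$, the proportion of nonregular faces among the $n$-faces of
$\Delta$ is $O(d^{-1/3})$. The constant depends only on $n$ and $k$.
\end{lemma}

\proof Fix an edge $e$. It lies in $d-1$ two-dimensional faces. Call a facet
{\em frequent} if it is a label at $e$ of more than $d^{2/3}$ of them. There
are at most $4d^{1/3}$ frequent facets. By lemma \ref{equal}, at most
$2k(4d^{1/3})^2$ of the $2$-faces $\phi\supset e$ have the property that both
$a_v(\phi)$ and $b_v(\phi)$ are frequent for some end $v$ of $e$. Besides,
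each $\phi$ shares a nonfrequent label with at most $4d^{2/3}$ others.

An $n$-face containing $e$ is spanned by an arbitrary set of $n-1$ of these
$2$-faces. If the condition of regularity fails at $e$, then this set contains
a $2$-face with the above property or two $2$-faces with a common nonfrequent
label. The proportion of such sets is $O(d^{-1/3})$. Hence the number of
nonregular $n$-faces is $O(d^{-1/3})$ times the number of pairs formed by an
$n$-face and one of its edges. By theorem \ref{Kh}, the number of these pairs
is at most a constant times the number of $n$-faces. $\Box$

\paragraph{Facets of regular faces.} From now on, $n=6k+1$.

\begin{lemma}
\label{lower}
A regular $n$-face $F$ has at least $2n$ facets.
\end{lemma}

\proof Take a vertex $v$ of $F$ and an edge $e\ni v$ of $F$. There are $n-1$
facets of $F$ containing $e$. For each of the $n-1$ two-dimensional faces
$\phi$ between $e$ and $F$, choose one of the labels $a_v(\phi)$, $b_v(\phi)$
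that is private, and denote the other one by $z(\phi)$. The chosen labels are
$n-1$ further facets of $F$. No label $z(\phi)$ is among these $2n-2$ facets.

Suppose that $F$ has fewer than $2n$ facets. Then all $z(\phi)$ are equal to
one facet $z$, and we have listed all the facets. If $z$ does not contain $v$,
then all chosen labels are of the form $a_v(\phi)$. So $z$ is the only facet
not containing $v$, and $F$ is a pyramid, which is impossible. Therefore $z$
contains $v$, and $a_v(\phi)=z$ for all $\phi$. By lemma \ref{equal}, $v$ is
simple in $F$. Since $v$ was arbitrary, $F$ is a simple polytope.
Contradiction. $\Box$

\begin{lemma}
\label{exact}
Let $F$ be a regular $n$-face with exactly $2n$ facets, and let $e=vw$ be an
edge of $F$. Consider the labels $a_v(\phi)$ of the $n-1$ two-dimensional
faces between $e$ and $F$. Then neither of the following is possible:
\begin{itemize}
\item these labels are pairwise distinct;
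\item they take exactly two values, each at least twice.
\end{itemize}
\end{lemma}

\proof In the first case at least $2n-2$ facets of $F$ contain $v$, so at most
two do not. Hence
$$F=C\cap\{z\geq 0\}\cap\{z'\geq 0\},$$
where $C$ is the tangent cone of $F$ at $v$, and $z$, $z'$ are affine
functions with $z(v)=z'(v)=1$. A cross-section of $C$ is a simple polytope of
dimension $6k$. By lemma \ref{side}, it has a $k$-face on which, say,
$z-z'\geq 0$. Since $z-z'$ vanishes at $v$, the same inequality holds on the
corresponding face $C'$ of $C$. Then $F\cap C'=C'\cap\{z'\geq 0\}$ is a
$(k+1)$-face of $F$ that is a pyramid. This is impossible.

In the second case no label $a_v(\phi)$ is private, so all $b_v(\phi)$ are.
The $n-1$ facets containing $e$, the two values of $a_v$ and the $n-1$ labels
$b_v(\phi)$ exhaust the facets of $F$. The facet $a_w(\phi)$ does not contain
$v$, so it equals $b_v(\phi')$ for some $\phi'$. As $b_v(\phi')$ is private,
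$\phi'=\phi$. Thus the labels $a_w(\phi)$ are pairwise distinct. This is the
first case for the vertex $w$. $\Box$

\paragraph{Proof of theorem \ref{sie}.} Call an $n$-face {\em exceptional}
unless it is regular and has exactly $2n$ facets. Among the $n$-faces of
$\Delta$, let $x$ be the proportion of nonregular ones, and let $y$ be the
proportion of regular ones with more than $2n$ facets. By lemma \ref{lower}
and theorem \ref{Kh},
$$2n(1-x)+y\leq 2n+o(1).$$
Here and below, $o(1)$ refers to $d\to\infty$ and is uniform in $\Delta$. By
lemma \ref{regular} we have $x=o(1)$, and hence $y=o(1)$. So the proportion of
exceptional $n$-faces is $o(1)$.

Put $N=2^{12k+1}n^2+1$. All $n$-faces lie in the same number of $N$-faces, and
the average number of $n$-faces of an $N$-face is bounded by theorem \ref{Kh}.
Therefore the average number of exceptional $n$-faces of an $N$-face is
$o(1)$. If $d$ is large enough, then some $N$-face $H$ has none.

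Take an edge $e$ of $H$ and an end $v$ of $e$. Divide the $N-1$
two-dimensional faces between $e$ and $H$ into classes according to the label
$a_v$. Any $n-1$ of these faces span an $n$-face to which lemma \ref{exact}
applies. By its first part, there are fewer than $n-1$ classes. By its second
part, at most one class has $n-3$ or more elements, for otherwise we could
take $n-3$ faces from one class and two from another. Thus fewer than $n^2$
faces lie outside the largest class.

Now consider a random flag of $H$. For fixed $F_0=v$ and $F_1=e$, the face
$F_3$ is spanned by a uniformly distributed pair of the above $2$-faces. If
both belong to the largest class, then $F_3/F_0$ is a triangle by lemma
\ref{equal}. So for the polytope $H$ we have
$$\beta_0\leq\frac{2n^2}{N-1}=2^{-12k}.$$
Moreover, $\beta_j=0$ for $j\geq 1$, because $H$ is simple in edges. By
theorem \ref{morse} with $s=0$, the polytope $H$ has a simple $k$-face. This
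contradicts our assumption on $\Delta$. $\Box$

\section{Consequences for the cube--simplex conjecture}

We can now combine the two preceding sections. Recall that $D_1$ is the
expected degree of the edge of a random flag.

\begin{theorem}
\label{main}
For every $k$ there is $\eps(k)>0$ such that every polytope of dimension
$d\geq 2$ with $D_1\leq\eps(k)d^2$ has a simple $k$-face. In particular, this
holds if every edge lies in at most $\eps(k)d^2$ two-dimensional faces.
\end{theorem}

\proof Put $m=\max\{3,d(k)\}$ and $\eps(k)=2^{-12m-3}$. By theorem
\ref{almostall} with $s=1$, the polytope has an $m$-face simple in edges. By
theorem \ref{sie}, this face has a simple $k$-face. $\Box$

For $\ell,k\geq 3$, every simple polytope of dimension at least
$k^2\ell\,2^{k-1}$ has an $\ell$-simplex or a $k$-cube as a face
\cite[Theorem A]{DFGLZ}. Applying this to the simple face given by theorem
\ref{main}, we obtain the following theorem:

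\begin{theorem}
\label{cs}
For all $\ell$ and $k$ there is $\eps>0$ with the following property. If
$d\geq 2$ and every edge of a $d$-polytope $\Delta$ lies in at most $\eps d^2$
two-dimensional faces, or merely $D_1\leq\eps d^2$, then $\Delta$ has a face
that is an $\ell$-simplex or a $k$-cube.
\end{theorem}

\paragraph{Some special cases.} By (1), the degree of a nonempty face does not
exceed the degree of any of its vertices. So theorem \ref{cs} applies in each
of the following situations.
\begin{itemize}
\item The graph of $\Delta$ has maximal degree at most $\eps d^2$.
\item The edges of $\Delta$ have at most $\eps d^2$ directions. Indeed, no two
edges at a vertex are parallel.
\item $\Delta$ is the section of a product of $m$ polytopes, each with at most
$c$ vertices, by an affine subspace transversal to all faces, and
$cm\leq\eps d^2$. Indeed, the link of an edge of $\Delta$ is the link of a
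face of the product, and the vertices of the product have degree at most $cm$.
\end{itemize}
The factors in the last example need not be simple, so nonsimple faces of
large dimension do occur.

\paragraph{What remains.} The edges of an $m$-simplex and of an $m$-cube have
degree $m-1$. Hence, by theorem \ref{cs}, the cube--simplex conjecture is
equivalent to the following statement, which involves only degrees. For each
$\eps>0$, every polytope of sufficiently high dimension has a face $F$, with
$\dim F\geq 2$, whose edges have degree at most $\eps(\dim F)^2$ in $F$. We do
not know how to prove this statement.

\end{document}
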